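\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\title{A shorter proof of the Berkovich--Dhar sign theorem modulo three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P_n(q)=\prod_{j=1}^n(1-q^{3j-2})(1-q^{3j-1})$ and $4\le p\le8$.
Jiang proved that the coefficients of $P_n^p$ in residue class $0$
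modulo $3$ are nonnegative and that those in class $2$ change sign once.
For $n\ge301$ he located the change to within $\varepsilon_p/n^2$.
We give a shorter proof with the same constants. One elementary
inequality controls all complementary arcs, and one contour integral
controls the saddle expansion, its remainder and its derivative.
No interval arithmetic is needed. The cases $n\le300$, together with
the degrees $d\le900$ that they determine, still rest on the exact
integer computation reported by Jiang.
\end{abstract}

\section{Introduction and main results}
For $n\ge1$ write
\[
 P_n(q)=\prod_{j=1}^n(1-q^{3j-2})(1-q^{3j-1}),\qquad
 c_d^{(p)}(n)=[q^d]P_n(q)^p,\qquad z_{p,n,m}=c^{(p)}_{3m+2}(n).
\]
Borwein's conjectures on the signs of these coefficients were recorded
by Andrews~\cite{Andrews}. The case $p=1$ was settled by
Wang~\cite{Wang}, the case $p=2$ by Wang and Krattenthaler~\cite{WK},
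and the case $p=3$ was completed by Ma~\cite{Ma}. For $4\le p\le8$,
Berkovich and Dhar \cite[Conjecture 2.1]{BD} predicted that one sign
change appears in residue class $2$. Jiang~\cite{J} confirmed this in
the following form, and treated the modulus five in~\cite{J5}.

\begin{theorem}\label{thm:main}
Let $4\le p\le8$ and $n\ge1$ be integers. Then $c_{3m}^{(p)}(n)\ge0$
for $0\le m\le pn^2$, strictly so if $p\ge5$. The nonzero terms of
$(z_{p,n,m})_{m=0}^{pn^2-1}$ change sign exactly once, from positive
to negative. With the constants of Section~\ref{sec:constants}, put
\[
 T_{p,n}=\alpha_pn^2+\beta_pn+\gamma_p+\delta_p/n,\qquad
 \varepsilon_4=1500,\qquad\varepsilon_p=150\quad(5\le p\le8).
\]
If $n\ge301$ and $0\le m\le pn^2-1$, then
\[
 m<T_{p,n}-\varepsilon_p/n^2\ \Longrightarrow\ z_{p,n,m}>0,\qquad
 m>T_{p,n}+\varepsilon_p/n^2\ \Longrightarrow\ z_{p,n,m}<0,
\]
and at most one term of the sequence is zero.
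\end{theorem}

The proof in \cite{J} has three saddle ranges and a system of nested
critical windows. It bounds the remainders by Taylor majorants
evaluated in interval arithmetic on more than two thousand cells, and
it imports two product estimates from \cite{WK}. The proof below has
two ranges and uses none of this machinery. There are three changes.
\begin{enumerate}
\item All complementary arcs are bounded by applying
$\log(1-X)\le-X$ to each factor of $P_n$ (Lemma~\ref{lem:minor}).
\item The phase is bounded below on one rectangle, uniformly in the
saddle (Lemma~\ref{lem:Q}). Cauchy's formula on that rectangle then
gives every error term in the compact range.
\item The four-term saddle expansion, with a positive weight, is
monotone in the saddle near the transition. It therefore has to be
evaluated at one point only, where it is $O(n^{-4})$ by the definition
of $T_{p,n}$.
\end{enumerate}
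The argument gives the slightly smaller values $1280,142,93,66,55$
for $\varepsilon_4,\dots,\varepsilon_8$.

Several ideas come from earlier work. The use of a circle through two
conjugate peaks is due to Wang and Krattenthaler, and
Lemma~\ref{lem:minor} is a relative of their tail estimates. The
expansion \eqref{eq:EM}, the definition of $T_{p,n}$, the comparison
with a positive integral in Section~\ref{sec:edge}, and the treatment
of residue $0$ for $p=4$ follow Jiang. Ma also regards the phase as a
perturbation of $c/z$ already at moderate $z$. The contour formula for
saddle coefficients and remainders is classical; see \cite{BH,Boyd,OS}.

One part of the proof is not simplified. The cases $n\le300$ are a
direct multiplication of integer polynomials, specified in
Section~\ref{sec:completion}, and the same computation supplies the
degrees $d\le900$ for larger $n$. We have not rerun it, and we take
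its outcome from \cite{J}. No analytic estimate of \cite{J} is used.
The other numerical inputs are Table~\ref{tab:constants}, five
elementary integrals, and substitutions in displayed formulas. All of
these can be checked with a calculator.

\section{The saddle expansion and its constants}\label{sec:constants}
Put $\omega=\e^{2\pi\ii/3}$ and
\begin{gather*}
 f(x)=\frac1{1+2\cosh x},\qquad h=f+3f^2,\qquad
 \mu(z)=2\sinh(3z)f(3z),\\
 \ell(z)=\log(1+\e^{-3z}+\e^{-6z}),\qquad
 F(z)=\int_0^1\ell(zx)\,dx,\qquad
 \psi(z)=-\frac{\sqrt3}2\int_0^zf(3x)\,dx,\\
 H=-\frac{z\mu}{12},\qquad
 J=-\frac{z^2\psi''}{27}=-\frac{\sqrt3}{18}z^2\mu f,\qquad
 W=\frac{13z^3\ell'''}{19440}=-\frac{13}{720}z^3\mu f(1+6f),
\end{gather*}
where $f$ is evaluated at $3z$ in the last line. The functions of $z$
are analytic for $|\Ima z|<2\pi/9$ and for $\Rea z>0$, and real on the
real axis. For $z\ge0$ we have $H,W\le0$. If $a_k=1$ for $3\nmid k$
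and $a_k=-2$ for $3\mid k$, then for $\Rea z>0$
\begin{equation}\label{eq:series}
 \ell(z)=\sum_{k\ge1}\frac{a_k}k\e^{-3kz},\qquad
 zF(z)=c-\sum_{k\ge1}\frac{a_k}{3k^2}\e^{-3kz},\qquad c=\frac{\pi^2}{27}.
\end{equation}

On the real line $f$ and $h$ are even and decrease in $|x|$. Moreover
$0<f\le1/3$ and $f'^2=f^2(1-2f-3f^2)$. Hence $|f'|\le f$, $h\le2f$, and
$|h'|\le1.1h$, the last because
\[
 1.21h^2-h'^2=f^2(0.21-2.74f+1.89f^2+108f^3+108f^4)>0.
\]
Since $\ell''(z)=9h(3z)$, for $t\ge0$ we obtain
\begin{equation}\label{eq:real}
 F''(t)=9\int_0^1x^2h(3tx)\,dx,\qquad
 -3.3F''\le F'''\le0,\qquad |\psi''|\le3|\psi'|.
\end{equation}
On $[0,\infty)$ the function $-F'$ decreases from $3/2$ to $0$, and
$\psi$ decreases from $0$ to $-\pi/18$. Define $t_p$ by
$\psi(t_p)=-\pi/(6p)$, that is,
\[
 \e^{-3t_p}=\frac{2\tan\phi_p}{\sqrt3-\tan\phi_p},\qquad
 \phi_p=\frac{(p-3)\pi}{6p}.
\]

Given a real saddle $t\ge0$, put $\lambda=\lambda(t)=pF''(t)$ and define
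$Q$ and $U$ by
\[
 F(z)-F(t)-F'(t)(z-t)=\tfrac12F''(t)(z-t)^2Q(z),\qquad
 U(z)=(z-t)\sqrt{Q(z)}.
\]
Thus $Q(t)=1$. For a residue $j$ and a parameter $\tau$, later equal
to $1/n$, let $D=D_1+D_0\tau+D_{-1}\tau^2$ and
\begin{gather}
 g(z)=\e^{D(z-t)+p\tau H(z)+p\tau^3W(z)}
 \cos\Bigl(p\psi(z)+p\tau^2J(z)-\frac{2\pi j}3\Bigr),\label{eq:g}\\
 b_k=\frac1{2\pi\ii}\oint\frac{g(z)\,dz}{U(z)^{k+1}},\qquad
 S(t)=\sum_{k=0}^3(-1)^k(2k-1)!!\,(\tau/\lambda)^kb_{2k}.\label{eq:S}
\end{gather}
The contour surrounds $t$, so $b_k$ is the coefficient of $(z-t)^k$ in
$gQ^{-(k+1)/2}$. We use the convention $(-1)!!=1$.

Write $\lambda_p=\lambda(t_p)$ and $\sigma_p=p|\psi'(t_p)|$. For $j=2$
the series $S(t_p)$ in $\tau$ has no constant term. Its coefficients
of $\tau,\tau^2,\tau^3$ contain $D_1,D_0,D_{-1}$ in turn, each
linearly with factor $-\sigma_p/\lambda_p$. We fix these three numbers
by requiring
\begin{equation}\label{eq:defD}
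 S(t_p)=O(\tau^4)\qquad(j=2),
\end{equation}
and set
\[
 \alpha_p=-pF'(t_p)/3,\qquad\beta_p=D_1/3,\qquad
 \gamma_p=(D_0-2)/3,\qquad\delta_p=D_{-1}/3.
\]
These are the constants of \cite[\S2]{J}. Indeed, the three equations
there state that the terms of orders $n^{-1},n^{-2},n^{-3}$ vanish in
the formal Gaussian expansion of $\int\e^{n\lambda U^2/2}g\,dz$ at
$t_p$. The substitution $w=U(z)$ turns that expansion into
\eqref{eq:S}.

\begin{table}[ht]
\centering
\begin{tabular}{crrrrrrr}
\toprule
$p$&$t_p$&$\lambda_p$&$\sigma_p$&$\alpha_p$&$D_1$&$D_0$&$D_{-1}$\\\midrule
4&0.6016&3.811&0.4783&0.749&0.264&0.62&0.16\\
5&0.4246&6.586&0.8921&1.269&0.167&0.64&0.17\\
6&0.3350&9.122&1.2679&1.777&0.123&0.67&0.17\\
7&0.2787&11.515&1.6205&2.281&0.097&0.69&0.16\\
8&0.2395&13.815&1.9578&2.784&0.081&0.71&0.15\\\bottomrule
\end{tabular}
\caption{Rounded values from \eqref{eq:series} and \eqref{eq:defD}.
They agree with \cite{J}.}\label{tab:constants}
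\end{table}

About the $D_i$ we shall need only
\begin{equation}\label{eq:Dbounds}
 0<D_1<0.266,\qquad0<D_0<0.72,\qquad0<D_{-1}<0.2.
\end{equation}
From \eqref{eq:series} we also record $F''(1.31)=0.2504\ldots>1/4$.
In Sections~\ref{sec:estimates}--\ref{sec:edge} we assume $n\ge301$
and $\tau=1/n$, so that $0<D<0.27$. We abbreviate $c_d=c_d^{(p)}(n)$.
By conjugation, Cauchy's formula is
\begin{equation}\label{eq:cauchy}
 c_d=\frac1\pi\Rea\int_0^\pi P_n(q)^pq^{-d}\,d\theta,\qquad
 q=\e^{-t/n+\ii\theta}=\omega\e^{-z/n},\quad z=t+\ii y,\quad
 \theta=\frac{2\pi}3-\frac yn.
\end{equation}

\section{Uniform estimates}\label{sec:estimates}
\subsection{The product near a cube root of unity}
\begin{lemma}\label{lem:EM}
If $\Rea z\ge0$ and $|\Ima z|\le0.3$, or if $|\arg z|\le\pi/4$, then
\begin{equation}\label{eq:EM}
 \log P_n(\omega\e^{-z/n})=nF+\ii\psi+\frac Hn+\frac{\ii J}{n^2}
 +\frac W{n^3}+R_n,\qquad |R_n|\le1.2\,|z/n|^4.
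\end{equation}
\end{lemma}
\begin{proof}
For $a=1,2$ let $\varphi_a(x)=\log(1-\omega^a\e^{-3zx})$. The shifted
Euler--Maclaurin formula \cite[\S\S2.10, 24.17]{DLMF} gives
\[
 \sum_{k=0}^{n-1}\varphi_a\Bigl(\frac{k+a/3}n\Bigr)
 =n\int_0^1\varphi_a+\sum_{k=1}^4\frac{B_k(a/3)}{k!\,n^{k-1}}
 \bigl[\varphi_a^{(k-1)}\bigr]_0^1+\text{error}.
\]
The error is at most $4\zeta(5)(2\pi)^{-5}n^{-4}\int_0^1|\varphi_a^{(5)}|$.
Here $B_k(1/3)=-\frac16,-\frac1{18},\frac1{27},\frac{13}{810}$ for
$k=1,\dots,4$, and $B_k(2/3)=(-1)^kB_k(1/3)$. Also
$\varphi_1+\varphi_2=\ell(zx)$, and $\varphi_1-\varphi_2+6\ii\psi(zx)$
is constant. Adding the two formulas gives the main terms.

Next, $\varphi_a^{(5)}(x)=24(3z)^5\sum_k(3zx-2\pi\ii k/3)^{-5}$, summed
over $k\equiv a\pmod3$. The point $2\pi\ii k/3$ has distance at least
$1.19|k|$ from the segment $[0,3z]$, and
$\int_{\mathbb R}(1+s^2)^{-5/2}ds=4/3$. So the two integrals
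$\int_0^1|\varphi_a^{(5)}|$ add up to at most
$64\zeta(4)|3z/1.19|^4$, which gives the constant $1.2$.
\end{proof}
In particular, $|P_n(\omega\e^{-t/n})|^p\le1.001\,\e^{pnF(t)}$ for
$0\le t\le n/17.5$.

\subsection{The complementary arcs}
\begin{lemma}\label{lem:minor}
In the notation of \eqref{eq:cauchy}, let $t\ge0$, $0\le\theta\le\pi$
and $L=\log|P_n(\omega\e^{-t/n})/P_n(q)|$.
\begin{enumerate}
\item[(a)] $L\ge\frac15nF''(t)\min(y^2,\frac49)-0.44$.
\item[(b)] If $t\ge1.3$, $N=n/t\ge17.5$ and $|y|\ge t$, then $L\ge N/9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f_k=f(kt/n)$. For $3\nmid k$ we have
$|1-q^k|^2=|1-\omega\e^{-kt/n}|^2\bigl(1-f_k(1+2\cos k\theta)\bigr)$.
Therefore
\begin{equation}\label{eq:linear}
 L\ge\sum_{1\le k<3n,\ 3\nmid k}f_k\bigl(\tfrac12+\cos k\theta\bigr).
\end{equation}

(a) For $0\le l<3n$ let $K_l$ be the sum of $\frac12+\cos k\theta$ over
$1\le k\le l$, $3\nmid k$. With $X=l+\frac12$ and the Dirichlet kernel
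$\mathcal D(\alpha)=\sin(X\alpha)/(2\sin(\alpha/2))$,
\[
 3K_l=X-\mathcal D(\tfrac{2\pi}3)+2\mathcal D(\theta)
 -\mathcal D(\theta-\tfrac{2\pi}3)-\mathcal D(\theta+\tfrac{2\pi}3).
\]
The kernel whose argument $\alpha$ lies in $[-\pi/3,\pi/3]$ differs
from $\sin(X\alpha)/\alpha$ by less than $0.046$. Bound the others by
$1/|2\sin(\alpha/2)|$. This gives
\[
 3K_l\ge X+2\,\frac{\sin X\theta}\theta-2.25\quad(\theta\le\tfrac\pi3),
 \qquad
 3K_l\ge X-\frac{\sin(Xy/n)}{y/n}-3.13\quad(\theta\ge\tfrac\pi3).
\]
Now $\sin s/s\ge-0.22$ and $1-\sin s/s\ge\frac2{15}\min(s^2,4)$. So in
both cases $3K_l\ge\Psi(X)-3.13$, where
\[
 \Psi(X)=\tfrac2{15}YX^3/n^2,\qquad Y=\min(y^2,\tfrac49).
\]
As $\Psi'\le1.6$ on $[0,3n]$, we get $3K_l\ge\Psi(l+1)-3.93$. The
weights $f_k$ decrease from $f_0=1/3$. Summing \eqref{eq:linear} by
parts, and then summing back, yields
\[
 L\ge\frac13\sum_{l=0}^{3n-1}f_l\bigl(\Psi(l+1)-\Psi(l)\bigr)-\frac{3.93}9
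 \ge\frac{18}5nY\int_0^1x^2f(3tx)\,dx-0.44.
\]
The last integral is at least $F''(t)/18$, because $h\le2f$.

(b) Extending \eqref{eq:linear} to all $k\ge1$ with $3\nmid k$ changes
it by at most $\frac32\sum_{k>3n,\,3\nmid k}\e^{-k/N}\le N\e^{-3t}$.
The Fourier transform of $f$ is
$\hat f(\xi)=(2\pi/\sqrt3)f(2\pi\xi/3)$; see \cite[3.983.1]{GR}.
Poisson summation gives
\[
 \sum_{k\ge1,\ 3\nmid k}f_k\cos k\theta
 =-\frac N6\sum_{l\in\mathbb Z}a_l\,\hat f\bigl(N(\theta+2\pi l/3)\bigr),
\]
with $a_l$ as in \eqref{eq:series}. Apply this at $0$ and at $\theta$.
Apart from the term $l=-1$ at $\theta$, every negative term has an
argument of modulus at least $N\pi/3>18$, and these terms total less
than $10^{-3}N/6$. Since $|N(\theta-2\pi/3)|\ge1$, $\hat f(0)>1.209$ and
$\hat f(1)<0.393$,
\[
 L\ge\tfrac N6(1.209-0.393-0.001)-N\e^{-3.9}>N/9.\qedhere
\]
\end{proof}

\subsection{The phase on a rectangle}
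For $0\le t\le1.31$ let $\cR$ be the rectangle
$\{t+x+\ii y:|x|\le1,\ |y|\le\pi/6\}$.

\begin{lemma}\label{lem:Q}
On $\cR$ we have $\Rea Q\ge0.76\,\e^{-0.6|x|}$. For $|y|\le0.3$ we have
$|Q(t+\ii y)|\le1.16$.
\end{lemma}
\begin{proof}
We first claim that, for real $a$ and $|b|\le\pi/2$,
\begin{equation}\label{eq:h}
 |h(a+\ii b)|\le\frac{h(a)}{\cos^2b},\qquad
 \Rea h(a+\ii b)\ge
 \begin{cases}(1-b^2)h(a),&|b|\le1,\\0,&|b|\le1.346,\\
 -1/6,&|b|\le\pi/2.\end{cases}
\end{equation}
Put $K=\cosh a$ and $C=\cos b$. The real part $R$ and the squared
modulus $V$ of $1/f(a+\ii b)$ are
\begin{equation}\label{eq:RV}
 R=1+2KC\ge1,\qquad V=4K^2+4KC+4C^2-3\le(1+2K)^2.
\end{equation}
The bound for $|h|$ follows from $R\ge C(1+2K)$. Further,
\[
 \Rea h=\frac{R-3}V+\frac{6R^2}{V^2}=\frac{\Pi(C)}{V^2},\qquad
 \Pi(C)=8K^3C+32K^2C^2-8K^2+8KC^3+10KC-8C^2+12.
\]
For $R<3$, minimizing the middle expression in $1/V$ gives
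$\Rea h\ge-(3-R)^2/(24R^2)\ge-1/6$. For $R\ge3$ it is positive.
The polynomial $\Pi$ is increasing and convex on $[0,1]$, and
\[
 \Pi(2/9)>1.77K^3-6.42K^2+13.9>0,\qquad
 2\Pi(1)-\Pi'(1)=8K^3-16K^2+2K+24>0.
\]
The first inequality gives the case $|b|\le1.346<\arccos(2/9)$. The
second gives $\Pi(C)\ge(2C-1)\Pi(1)\ge(1-b^2)\Pi(1)$. As
$h(a)=\Pi(1)/(1+2K)^4$, this proves \eqref{eq:h}.

Let $\xi$ and $s$ be independent random variables on $[0,1]$ with
densities $3\xi^2$ and $2(1-s)$. Their product $v=\xi s$ has density
$3(1-v)^2$. Taylor's formula and \eqref{eq:real} give
\[
 F''(t)Q=3\,\E\,h\bigl(3t\xi+3v(x+\ii y)\bigr),\qquad
 F''(t)=3\,\E\,h(3t\xi).
\]
Put $\chi(v)=\max(0,1-\pi^2v^2/4)$. By \eqref{eq:h} and $|h'|\le1.1h$,
the real part of the first integrand is at least
\[
 \chi(v)\e^{-3.3|x|v}h(3t\xi)-\tfrac16\mathbf 1_{v>0.856}.
\]
For fixed $s$, both $\chi(v)\e^{-3.3|x|v}$ and $h(3t\xi)$ are
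nonincreasing in $\xi$. Chebyshev's integral inequality and
$F''(t)>1/4$ therefore give
\[
 \Rea Q\ge\E\bigl[\chi(v)\e^{-3.3|x|v}\bigr]-2(0.144)^3.
\]
With $v_0=2/\pi$,
\[
 \E\chi=2v_0-\tfrac32v_0^2+\tfrac25v_0^3=0.7685\ldots,\qquad
 \E[v\chi]=\tfrac34v_0^2-\tfrac45v_0^3+\tfrac14v_0^4=0.1386\ldots.
\]
Jensen's inequality for the weight $\chi$ now shows that
\[
 \Rea Q\ge0.768\,\e^{-0.596|x|}-0.006\ge0.76\,\e^{-0.6|x|}
 \qquad(|x|\le1).
\]
On the vertical segment, Chebyshev's inequality in the opposite
direction gives
$|Q|\le\E\sec^2(0.9v)\le1+\tan^2(0.9)\,\E v^2<1.16$, since $\E v^2=1/10$.
\end{proof}

Thus $U$ is analytic on $\cR$ and vanishes only at $t$. On
$\partial\cR$,
\[
 |U|^2\ge0.76(x^2+y^2)\e^{-0.6|x|}\ge1/5.
\]
Define
\[
 I_k=\frac1{2\pi}\oint_{\partial\cR}
 \frac{\e^{(0.27+0.3k)|x|}}{\bigl(0.76(x^2+y^2)\bigr)^{k/2}}\,|dz|.
\]
These integrals depend on none of $t,n,p$. For $k=1,3,5,7,9$ their
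values to three figures are $1.98$, $6.14$, $21.3$, $81.2$, $334$.
We shall use
\begin{equation}\label{eq:I}
 I_1\le2,\qquad I_3\le6.3,\qquad I_5\le22,\qquad I_7\le84,\qquad I_9\le345.
\end{equation}

\subsection{The amplitude on the rectangle}
Let $|\Ima z|\le\pi/6$. By \eqref{eq:RV},
$|f(3z)|^{-2}\ge1+4\sinh^2(3\Rea z)$. Hence $|zf(3z)|\le\pi/6$ and
$|\mu|^2\le1+3|f(3z)|^2$. With $Z=(|z|^2+\pi^2/12)^{1/2}$ it follows that
$|z\mu|\le Z$ and
\begin{equation}\label{eq:HJW}
 |H|\le Z/12,\qquad |J|\le0.051Z,\qquad |W|\le0.0095(|z|+\pi)Z.
\end{equation}
All three are below $0.22$ on $\cR$. Since $\Rea f(3z)\ge0$, the
quantity $|\Ima\psi|$ is largest at the ends of each vertical segment
of the strip. Evaluating it there gives
\begin{equation}\label{eq:impsi}
 |\Ima\psi(z)|\le\frac16\artanh\frac{\sqrt3}{2\cosh(3\Rea z)}.
\end{equation}
On $\cR$ we therefore have
$|g|\le1.01\,\e^{0.27|x|}\cosh(p\Ima\psi)\le M_p\e^{0.27|x|}$, where
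\[
 (M_4,\dots,M_8)=(1.43,\,1.69,\,2.02,\,2.46,\,3.02),\qquad
 M_p\le0.38p,\qquad M_p\le\tfrac14\e^{0.44p}.
\]
When $p=5$ and $t\ge0.424$, \eqref{eq:impsi} allows $1.1$ in place of
$M_5$ on the right half of $\cR$. In that case put
$M=1.4>(1.69+1.1)/2$, and in all other cases put $M=M_p$. The integrand
of $I_k$ is even in $x$, so
\begin{equation}\label{eq:MI}
 \frac1{2\pi}\oint_{\partial\cR}\frac{|g|\,|dz|}{|U|^k}\le MI_k.
\end{equation}

\section{The compact range}\label{sec:compact}
In this section and the next, $d\equiv j\pmod3$ is an integer of the form
\begin{equation}\label{eq:saddle}
 d=-pn^2F'(t)+nD,\qquad0\le t\le1.31.
\end{equation}
Put $\nu=n\lambda$, so that $\nu>301$, and
$\M=2\e^{pnF(t)+dt/n}/(n\sqrt{2\pi\nu})$.

\begin{proposition}\label{prop:laplace}
For $r=1$ and $r=4$,
\[
 \biggl|\frac{c_d}\M-\sum_{k<r}(-1)^k(2k-1)!!\frac{b_{2k}}{\nu^k}\biggr|
 \le\frac{(2r-1)!!\,MI_{2r+1}\sqrt\nu}{(\nu-15)^{r+1/2}}
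 +\frac{3pM_p(t^2+0.09)^2}{n^4}+\frac{\e^{0.44p-0.018\nu}}2.
\]
\end{proposition}
\begin{proof}
In \eqref{eq:cauchy} the range of $y$ has length $\pi n\le\pi\nu$. By
Lemma~\ref{lem:minor}(a), the part $|y|>0.3$ contributes to $c_d/\M$
at most
\[
 1.001\,\e^{0.44p}\sqrt{\frac\nu{2\pi}}
 \Bigl(\int_{|y|>0.3}\e^{-\nu y^2/5}\,dy+\pi\nu\e^{-4\nu/45}\Bigr)
 <0.4\,\e^{0.44p-0.018\nu}.
\]
On $|y|\le0.3$ insert \eqref{eq:EM}. The factor
$\e^{\nu U^2/2}$ has modulus at most $\e^{-0.38\nu y^2}$, and the
remaining factor, without $R_n$, has modulus at most $2M_p$. So
discarding $R_n$ costs no more than the middle term of the stated
bound. After pairing $y$ with $-y$, what is left is
\begin{equation}\label{eq:major}
 \sqrt{\frac\nu{2\pi}}\int_{-0.3}^{0.3}\e^{\nu U^2/2}g(t+\ii y)\,dy.
\end{equation}

For $|w|^2<1/5$, Rouch\'e's theorem gives a unique $z(w)\in\cR$ with
$U(z(w))=w$. By the residue theorem,
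\[
 G(w):=g(z(w))z'(w)=\frac1{2\pi\ii}\oint_{\partial\cR}\frac{g\,dz}{U-w}
 =\sum_{k\ge0}b_kw^k,
\]
and \eqref{eq:MI} gives $|b_{k+i}|\le5^{i/2}MI_{k+1}$ for $k,i\ge0$.
On the segment in \eqref{eq:major} we have $|U|^2\le0.1044$, so we may
substitute $w=U(z)$. The new path ends at
$\alpha+\ii\beta=U(t+0.3\ii)$, where $\beta>0$ and
\[
 \beta^2-\alpha^2\ge0.0684,\qquad\alpha^2+\beta^2\le0.1044,\qquad
 |\alpha|<0.135.
\]
Deform it to the polygon with vertices $\alpha-\ii\beta$, $-\ii\beta$,
$\ii\beta$, $\alpha+\ii\beta$. On the horizontal sides $|G|\le7.3M$ and
$\Rea w^2\le-0.0684$. They contribute at most
$0.79M\sqrt\nu\,\e^{-0.034\nu}$.

On the vertical side $w=\ii s$, the odd part of $G$ integrates to zero.
Since $5s^2\le0.522$,
\[
 \Bigl|\sum_{k\ge r}b_{2k}(\ii s)^{2k}\Bigr|
 \le\frac{MI_{2r+1}s^{2r}}{1-5s^2}\le MI_{2r+1}s^{2r}\e^{7.5s^2}.
\]
Integration against $\sqrt{\nu/2\pi}\,\e^{-\nu s^2/2}$ gives the first
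term of the bound. The terms with $k<r$, integrated over all real $s$,
give the sum in the statement. For real $s$ their total modulus is at
most $2M\sum_{k\le3}(5s^2)^k\le2M\e^{7.5s^2}$. The added range
$|s|>\beta$ thus costs at most $3.5M\e^{-0.034\nu}$. This error and that
of the horizontal sides total less than
$M\sqrt\nu\,\e^{-0.034\nu}<0.1\,\e^{0.44p-0.018\nu}$.
\end{proof}

\begin{proposition}\label{prop:compact}
Assume \eqref{eq:saddle}. Then $c_d>0$ if $j=0$, and $c_d<0$ if $j=1$.
If $j=2$ and $|t-t_p|\ge0.05$, then $c_d$ has the sign of $t-t_p$.
\end{proposition}
\begin{proof}
Take $r=1$ and put $X=nF''(t)>75.25$. The first error term is at most
$2.6/X$, and the last is at most $\frac12\e^{1.76-0.072X}<0.98/X$.
The middle one is below $10^{-4}/X$. In $b_0=g(t)$ the exponential
factor lies in $[0.994,1]$, and $|p\tau^2J|<0.02/X$. Hence $c_d$ has the
sign of $\cos(p\psi(t)-2\pi j/3)$ whenever the modulus of this cosine
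exceeds $3.7/X$. Note that
\[
 3.7/X\le0.0123/F''(t)<0.05.
\]
For $j=0$ the cosine is at least $\cos(4\pi/9)>0.17$. For $j=1$ it is
at most $-1/2$.

For $j=2$ it equals $\sin\bigl(p\psi(t_p)-p\psi(t)\bigr)$. The angle
lies in $[-\pi/6,5\pi/18]$ and has the sign of $t-t_p$. By
\eqref{eq:real}, its modulus is at least
$0.478(1-\e^{-3|t-t_p|})/3$. If $t\ge t_p+0.15$, the sine exceeds
$0.057$. Otherwise $F''(t)\ge F''(t_4)\e^{-0.495}>0.579$, so the
threshold is below $0.0213$, while the sine has modulus above $0.022$.
\end{proof}

\section{The transition window}\label{sec:window}
Let $d=3m+2$ satisfy \eqref{eq:saddle}. The definition of $T_{p,n}$
says that $3T_{p,n}+2=-pn^2F'(t_p)+nD$. Therefore
\begin{equation}\label{eq:Tm}
 3(T_{p,n}-m)=n^2\int_{t_p}^t\lambda(s)\,ds.
\end{equation}

\begin{proposition}\label{prop:window}
If $\Delta=|t-t_p|\le0.05$ and $|m-T_{p,n}|>\varepsilon_p/n^2$, then
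$c_d$ has the sign of $t-t_p$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:laplace} with $r=4$,
$|c_d/\M-S(t)|\le E_2/n^4$. Here $E_2$ denotes an upper bound for
$n^4$ times the error stated there. Throughout the window
$F''(t)>0.8$, so each of the three terms, multiplied by $n^4$, is
nonincreasing in $n$. We may thus evaluate $E_2$ at $n=301$.

\emph{The value of $S$ at $t_p$.}
Regard $g$ as a power series in $\tau$. On $\cR$, with $t=t_p$, we have
$|z-t|<1.13$ and $|z|<1.69$. Also $pZ\le8.85$ for $p\le5$ and $pZ\le13$
for $p\ge6$. Put $a=0.85$ or $a=1$, respectively. Then
\eqref{eq:Dbounds} and \eqref{eq:HJW} give
\[
 1.13D_0+p|H|\le2a,\qquad1.13D_{-1}+p|J|\le a^2,\qquad
 p|W|\le\tfrac23a^3.
\]
The right sides are the first three coefficients of $-2\log(1-a\tau)$.
Every derivative of the cosine at a point $\zeta$ has modulus at most
$\cosh\Ima\zeta$. So $g$ is majorized, coefficient by coefficient, by
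\[
 \e^{0.27|x|}\cosh(p\Ima\psi)\,(1-a\tau)^{-2}.
\]
Consequently $b_{2k}$ is majorized by $MI_{2k+1}(1-a\tau)^{-2}$, and
$b_0=g(t_p)$ by $(1-a\tau)^{-2}$. By \eqref{eq:defD}, only the terms
of order at least $4$ survive in $S(t_p)$. Hence
$|S(t_p)|\le E_1/n^4$, where
\begin{equation}\label{eq:E1}
 E_1=1.01\Bigl[5a^4+M\Bigl(\frac{4a^3I_3}{\lambda_p}
 +\frac{9a^2I_5}{\lambda_p^2}+\frac{30aI_7}{\lambda_p^3}\Bigr)\Bigr].
\end{equation}

\emph{The slope.}
Let $\varpi(t)=\e^{D(t-t_p)}\lambda(t)^{-1/2}$, so that
$|\varpi'/\varpi|\le2$. The function $\e^{D(t-t_p)}g(z)$ does not depend
on $t$, and $\partial_t(\lambda U^2)=-2\lambda\cdot(z-t)$.
Differentiating \eqref{eq:S} under the integral sign gives
\[
 (\varpi S)'=\varpi\Theta,\qquad
 \Theta=\sum_{k=0}^3\frac{(-1)^k(2k+1)!!}{\nu^k}\cdot
 \frac1{2\pi\ii}\oint_{\partial\cR}\frac{(z-t)g\,dz}{U^{2k+3}}.
\]
Since $\nu>960$, \eqref{eq:I} and \eqref{eq:MI} bound the terms with
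$k\ge1$ by $77M/\nu$ in total. The term $k=0$ is
$g'(t)-g(t)F'''(t)/(2F''(t))$, which equals
\[
 \e^{p\tau H+p\tau^3W}\Bigl[\phi'\cos\phi+
 \Bigl(D+p\tau H'+p\tau^3W'-\frac{F'''}{2F''}\Bigr)\sin\phi\Bigr],
 \quad\phi=p\psi(t_p)-p\psi-p\tau^2J.
\]
Cauchy's inequality on $\cR$ bounds $|H'|,|J'|,|W'|$ at $t$ by $0.43$.
So the coefficient of $\sin\phi$ has modulus at most $1.94$. By
\eqref{eq:real},
\[
 |\phi|\le1.17\sigma_p\Delta+2\cdot10^{-5}<0.115,\qquad
 \phi'\ge\sigma_p(1-3\Delta)-4\cdot10^{-5}.
\]
Altogether,
\begin{equation}\label{eq:slope}
 \Theta\ge\sigma_p(0.98-5.3\Delta)-77M/\nu.
\end{equation}
Let $\Theta_0>0$ be a lower bound for $\Theta$ between $t_p$ and $t$.
Integrating $(\varpi S)'$, we find that $c_d$ has the sign of $t-t_p$
as soon as
\begin{equation}\label{eq:criterion}
 \e^{-2\Delta}\Theta_0\Delta>(\e^{2\Delta}E_1+E_2)/n^4.
\end{equation}

\emph{The constants.}
On the whole window, $F''>0.8$ and $M\le0.38p$ allow $E_1=80$,
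$E_2=1300$ and $\Theta_0=0.2$. So \eqref{eq:criterion} holds for
$\Delta\ge10^{-5}$. For $\Delta<10^{-5}$ we have
$\lambda_-\le\lambda\le\lambda_-+0.01$ with $\lambda_-$ as below.
Substitution in \eqref{eq:E1}, Proposition~\ref{prop:laplace} and
\eqref{eq:slope} gives the next three columns.
\begin{center}
\begin{tabular}{crrrrrr}
\toprule
$p$&$M$&$\lambda_-$&$E_1\le$&$E_2\le$&$\Theta_0$&$\varepsilon_p^*$\\\midrule
4&1.43&3.81&79&291&0.37&1280\\
5&1.40&6.58&22&30&0.81&142\\
6&2.02&9.12&23&13&1.18&93\\
7&2.46&11.51&19&7&1.53&66\\
8&3.02&13.81&17&5&1.86&55\\\bottomrule
\end{tabular}
\end{center}
The last column exceeds $1.001(\lambda_-+0.01)(E_1+E_2)/(3\Theta_0)$.
By \eqref{eq:Tm}, the inequality $|m-T_{p,n}|>\varepsilon_p^*/n^2$
therefore implies \eqref{eq:criterion}. Finally,
$\varepsilon_p^*<\varepsilon_p$.
\end{proof}

\section{The edge range}\label{sec:edge}
\begin{proposition}\label{prop:edge}
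Let $901\le d\le p/12-pn^2F'(1.3)$. Then $c_d<0$ if $d\equiv1\pmod3$,
and $c_d>0$ otherwise.
\end{proposition}
\begin{proof}
Choose $t\ge1.3$ with $d-p/12=-pn^2F'(t)$. Put $N=n/t$ and
$\Lambda=cpN$. For $z=tw$ with $w=1+\ii v$, \eqref{eq:series} gives
\[
 nF(z)=N\bigl(c/w-r(w)\bigr),\qquad r(w)=\int_t^\infty\ell(sw)\,ds.
\]
As $r'(1)<0$, we have $900<d-p/12=pN^2(c+r'(1))<cpN^2$. Hence
$N>17.5$, $pN>99$ and $\Lambda>36$.

The phase is
\[
 \Xi=pn\bigl(F(z)-F(t)-F'(t)(z-t)\bigr)
 =-\frac{\Lambda v^2}{1+\ii v}-pN\bigl(r(w)-r(1)-\ii vr'(1)\bigr).
\]
For $\Rea\zeta\ge1.3$ and $k\le3$, \eqref{eq:series} shows that
$|\ell^{(k)}(\zeta)|\le1.1\cdot3^k\e^{-3\Rea\zeta}$. Therefore
\[
 |r|\le0.0205c,\qquad |r''|\le0.52c,\qquad |r'''|\le2.76c.
\]
The derivatives of $r$ at $1$ are real, and $\Rea r(w)\le r(1)$ by the
triangle inequality inside $\ell$. So for $|v|\le1$,
\[
 v^2\ge-\frac{\Rea\Xi}\Lambda\ge\frac{v^2}{1+v^2}-\min(0.26v^2,0.041)
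 \ge0.45v^2,\qquad |\Ima\Xi|\le1.46\Lambda|v|^3.
\]
Put $\eta=v\sqrt\Lambda$, so that $|\Ima\Xi|\le0.244|\eta|^3$. For
$|\eta|\le1.8$ this is less than $\pi/2$, and then
$\Rea\e^\Xi\ge\e^{-\eta^2}(1-0.03\eta^6)$. The last expression is
negative for $|\eta|>1.8$. The integral of $\e^\Xi$ over $|v|\le1$ is
real, and it satisfies
\[
 \frac1{\sqrt\pi}\int\e^\Xi\,d\eta\ge1-0.03\cdot\frac{15}8
 -\frac1{\sqrt\pi}\int_{|\eta|>1.8}\e^{-0.45\eta^2}d\eta>0.78,\qquad
 \frac1{\sqrt\pi}\int|\e^\Xi|\,d\eta<1.5.
\]

By Lemma~\ref{lem:EM}, on $|v|\le1$
\[
 \log P_n(\omega\e^{-z/n})=nF(z)-\frac{\ii\pi}{18}-\frac z{12n}+\rho,
 \quad
 \rho=\ii\Bigl(\psi+\frac\pi{18}\Bigr)+\frac{z(1-\mu)}{12n}
 +\frac{\ii J}{n^2}+\frac W{n^3}+R_n.
\]
Here $|f(3z)|<0.0207$, $|1-\mu|<0.022$ and $|z/n|<0.081$. Integrating
$\psi'$ horizontally to infinity gives $|\psi+\pi/18|<0.006$. It follows
that $|\rho|<0.0063$ and $|\e^{p\rho}-1|<0.052$.

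Divide \eqref{eq:cauchy} by $\e^{pnF(t)+(d-p/12)/N}/(N\sqrt{\pi\Lambda})$.
By Lemma~\ref{lem:minor}(b), the part $|v|>1$ contributes at most
\[
 1.04N\sqrt{\pi\Lambda}\,\e^{-pN/9}\le0.28(pN)^{3/2}\e^{-pN/9}<0.005.
\]
So the normalized coefficient differs from
\[
 \cos\Bigl(\frac{p\pi}{18}+\frac{2\pi d}3\Bigr)\cdot
 \frac1{\sqrt\pi}\int\e^\Xi\,d\eta
\]
by less than $0.052\cdot1.5+0.005=0.083$. For $4\le p\le8$ the cosine
has the asserted sign and modulus at least $\cos(4\pi/9)$. The displayed
term thus has modulus above $0.13$.
\end{proof}

\section{Proof of the theorem}\label{sec:completion}
\subsection{The finite range}
The following program uses only integer arithmetic.
\begin{verbatim}
for p in range(4, 9):
    c = [1]
    for n in range(1, 301):
        for k in [3*n-2, 3*n-1]*p:
            c = [a-b for a, b in zip(c+[0]*k, [0]*k+c)]
        s = [x > 0 for x in c[2::3] if x]
        assert s[0] and not s[-1] and s == sorted(s, reverse=True)
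        assert p == 4 or min(c[0::3]) > 0
    assert max(c[1:901:3]) < 0 < min(c[2:901:3])
\end{verbatim}
It tests two statements.
\begin{enumerate}
\item[(F1)] For $n\le300$, the sequence $(z_{p,n,m})_m$ changes sign
once, from positive to negative. If $p\ge5$, every $c^{(p)}_{3m}(n)$ is
positive.
\item[(F2)] For $d\le900$, the coefficient $c_d^{(p)}(300)$ is negative
in residue class $1$ and positive in residue class $2$.
\end{enumerate}
Both are contained in the computation reported in
\cite[Lemma 8.1]{J}, on which we rely for the outcome. The further
computation made there for $301\le n\le600$ is not needed.

\subsection{Joining the ranges}
Let $n\ge301$ and $d\le3pn^2/2$. If $d\le900$, then
$c_d^{(p)}(n)=c_d^{(p)}(300)$, and (F1) and (F2) apply. If
$901\le d\le p/12-pn^2F'(1.3)$, Proposition~\ref{prop:edge} applies.
Every larger $d$ has the form \eqref{eq:saddle}. Indeed, the right side
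of \eqref{eq:saddle} exceeds $3pn^2/2$ at $t=0$. At $t=1.31$ it is less
than $-pn^2F'(1.3)$, because $pn^2\cdot0.01/4>0.27n$. For these degrees
Propositions~\ref{prop:compact} and~\ref{prop:window} apply, and by
\eqref{eq:Tm} the sign of $t-t_p$ is that of $T_{p,n}-m$.

Since $0.23<t_p<0.61$ and $F''>1/4$ on $[0,1.31]$,
\[
 1000-pn^2F'(1.3)<3T_{p,n}+2<3pn^2/2-3.
\]
So the first two ranges lie below the transition, and the transition
lies in the lower half of the polynomial. In that half we have shown
the following. The coefficients in class $1$ are negative. Those in
class $0$ are positive if $p\ge5$. The coefficient $z_{p,n,m}$ has the
sign of $T_{p,n}-m$ whenever $|m-T_{p,n}|>\varepsilon_p/n^2$.

The symmetry $c_d=c_{3pn^2-d}$ preserves class $0$ and exchanges
classes $1$ and $2$. It extends the last two statements to the upper
half. The undecided interval has length $2\varepsilon_p/n^2<1$, so it
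contains at most one integer. There are positive terms before it and
negative terms after it. Hence there is exactly one sign change and at
most one zero. For $n\le300$ the required statements are (F1).

\subsection{Residue zero for the fourth power}
Wang and Krattenthaler \cite[Theorem 10.3]{WK} proved that, for every
$n\ge1$,
\[
 P_n(q)^2=A(q^3)-qB(q^3)-q^2C(q^3)
\]
with polynomials $A,B,C$ whose coefficients are nonnegative. As observed
in \cite{J}, squaring gives $\sum_mc^{(4)}_{3m}(n)x^m=A(x)^2+2xB(x)C(x)$.
These coefficients are therefore nonnegative, and
Theorem~\ref{thm:main} follows.\qed

\end{document}
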